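# Surface hopping at every coupling strength: a Herman–Kluk theorem without gap or crossing hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Herman–Kluk propagator approximates scalar semiclassical dynamics to order $\varepsilon$ by Gaussians carried along classical trajectories. We prove that sums over hopping trajectories approximate coupled systems with the same accuracy, in operator norm, with no assumption on gaps, crossings or coupling strength. For diabatic surface hopping with coupling $\delta$, this replaces the known error bound $\varepsilon e^{\delta t/\varepsilon}$ by $O(\varepsilon)$ uniformly in $\delta$. In particular the algorithm reproduces the Landau–Zener formula, which answers a question of Cai, Fang and Lu. We also obtain a Herman–Kluk theorem for every subquadratic Hermitian matrix Hamiltonian, including those with conical or degenerate intersections, and for molecules with smeared nuclei and no electronic gap.

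## 1. Introduction

Surface hopping methods approximate a coupled Schrödinger system $i\varepsilon\partial_tu=\hat Hu$ by classical trajectories that jump between energy surfaces. The basic example is

$$\hat H=-\frac{\varepsilon^2}{2}\Delta+\begin{pmatrix}V_0(x)&\delta\\ \delta&V_1(x)\end{pmatrix}.\tag{1}$$

The central question is whether the trajectories reproduce the wave function when transitions are not a small perturbation.

### Previous results

- **Scalar equations.** The Herman–Kluk propagator [3] has error $O(\varepsilon)$ in operator norm and admits corrections of every order (Swart–Rousse [4], Robert [5]).
- **Separated eigenvalues.** Extensions to systems are due to Lu–Zhou [6], using surface hopping, and to Fermanian Kammerer–Lasser–Robert [7].
- **Smooth crossings.** The latter authors [8] treat smooth transversal crossings of codimension one, for frequency-localized data. Transitions there have size $\sqrt\varepsilon$.
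- **Avoided and conical crossings.** Here transitions have size one, and [7, §4.2] raises the problem of a Herman–Kluk approximation. Under non-degeneracy assumptions there are results on individual wave packets [9–12], normal forms [13] and observables [14]. A Gaussian representation of the propagator is the stated motivation of the recent work [12].
- **Diabatic surface hopping.** For (1), the algorithm of Fang–Lu [2] has an error bound of order $\varepsilon e^{\delta t/\varepsilon}$. This is small only when $\delta t\lesssim\varepsilon\log(1/\varepsilon)$. Cai–Fang–Lu [1] studied the limits $\delta\to0$ and $\delta\to\infty$. They asked whether the algorithm is correct in the Landau–Zener regime $\delta\sim\sqrt\varepsilon$, and for observables other than the transition rate.

### What is new

We show that the scalar error bound survives summation over all hopping paths, although the weights have exponentially large total variation (Theorem 1). This gives an $O(\varepsilon)$ bound in operator norm for:

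- the unmodified algorithm of [1, 2] applied to (1), uniformly in $\delta$ (Theorem 2);
- arbitrary subquadratic matrix Hamiltonians (Theorem 3);
- molecular Hamiltonians with smeared nuclei, with no Born–Oppenheimer reduction (Theorem 4).

Theorem 5 deduces the Landau–Zener formula. Theorems 1–4 concern the exact sum over trajectories and do not remove the Monte Carlo sign problem; see Section 8.

The proof writes every amplitude in the Herman–Kluk residual as a matrix coefficient of a linear evolution on an auxiliary Hilbert space. The sum over paths then becomes a product of operators in which the coupling enters only through contractions.

Treating heavy particles semiclassically along each path of a quantum subsystem is an established idea in chemistry [15]. The integration by parts in Section 5 follows [4]. Our auxiliary evolution extends the Koopman–van Hove dynamics used for hybrid systems in [16].

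## 2. Results

Throughout, $0<\varepsilon\le1$, $t\ge0$ and $z=(q,p)\in\mathbb R^{2d}$. Inner products are antilinear in the first argument. A *surface* is a smooth real function $h$ on $\mathbb R^{2d}$ with

$$|\partial^\alpha h|\le c_\alpha\qquad(|\alpha|\ge2).\tag{2}$$

Its semiclassical Weyl quantization $\hat h$ is essentially self-adjoint on the Schwartz space $\mathcal S$. In Theorems 1–4, **the constant $C$ depends only on $d$, the numbers $c_\alpha$ and the order $n$.**

Fix a finite family of surfaces $(h_y)_{y\in Y}$. A *path* is a left-continuous step function $\ell:[0,\infty)\to Y$. Let $U_\ell(t,s)$ be the unitary propagator of $i\varepsilon\partial_tu=\hat h_{\ell(t)}u$, and put $U_\ell(t)=U_\ell(t,0)$.

Let $z_t=(Q_t,P_t)$ be the Hamiltonian trajectory of $h_{\ell(t)}$ starting at $z$. With $\mathsf d_j=\partial_{q_j}-i\partial_{p_j}$, define

$$S_t=\int_0^t\big(P_s\cdot\dot Q_s-h_{\ell(s)}(z_s)\big)ds,\qquad M_t=\frac{\partial z_t}{\partial z},$$

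$$Z_{jk}=\mathsf d_j(Q_k+iP_k),\qquad a_t=\sqrt{\det(Z/2)}.$$

The matrix $Z$ is invertible (Section 3), and the root is chosen continuously with $a_0=1$. Put

$$W_z\varphi(x)=\varepsilon^{-d/4}e^{ip\cdot(x-q)/\varepsilon}\varphi\Big(\frac{x-q}{\sqrt\varepsilon}\Big),\qquad g(\xi)=\pi^{-d/4}e^{-|\xi|^2/2},\qquad g_z=W_zg.$$

The Herman–Kluk propagator of order $n\ge1$ along $\ell$ is

$$U^{[n]}_\ell(t)u=(2\pi\varepsilon)^{-d}\int a_t\Big(\sum_{k=0}^{n-1}\varepsilon^kb_k\Big)e^{iS_t/\varepsilon}\,g_{z_t}\,\langle g_z,u\rangle\,dz .$$

Here $b_0=1$, and the corrections $b_k(t,z)$ are the $\varepsilon$-independent integrals (14) along the trajectory. The usual Herman–Kluk propagator is $U^{[1]}_\ell$.

**Theorem 1 (sums over paths).** Let $\mathcal E$ be a Hilbert space with mutually orthogonal projections $(\Pi_y)_{y\in Y}$ that sum to $1$. Let $B_0,\dots,B_m$ be contractions on $\mathcal E$, and let $0=t_0<\dots<t_m=t$. Give the path equal to $y_j$ on $(t_{j-1},t_j]$ the weight

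$$w(\ell)=B_m\Pi_{y_m}B_{m-1}\cdots B_1\Pi_{y_1}B_0 .$$

Then, summing over all $|Y|^m$ such paths,

$$\Big\|\sum_\ell\big(U^{[n]}_\ell(t)-U_\ell(t)\big)\otimes w(\ell)\Big\|\le C\varepsilon^ne^{Ct}$$

in operator norm on $L^2(\mathbb R^d)\otimes\mathcal E$.

Now take $\mathcal E=\mathbb C^Y$ with its coordinate projections, and let $K$ be a constant Hermitian matrix. The surface hopping propagator is

$$U^{[n]}_{\rm SH}(t)=\sum_{k\ge0}\Big(\frac{-i}{\varepsilon}\Big)^k\sum_{y_0,\dots,y_k}\int_{0<s_1<\dots<s_k<t}U^{[n]}_\ell(t)\otimes\Pi_{y_k}K\Pi_{y_{k-1}}\cdots K\Pi_{y_0}\,ds,\tag{3}$$

where $\ell$ hops from $y_{j-1}$ to $y_j$ at time $s_j$. For (1) we have $h_y=|p|^2/2+V_y(q)$ and $K=\delta\sigma_x$, with $\sigma_x,\sigma_z$ the Pauli matrices. In that case $U^{[1]}_{\rm SH}(t)u$ is exactly the trajectory average $u_{\rm F}$ of [1].

**Theorem 2 (every coupling strength).** For every Hermitian $K$ and $\hat H=\sum_y\hat h_y\otimes\Pi_y+K$,

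$$\big\|U^{[n]}_{\rm SH}(t)-e^{-it\hat H/\varepsilon}\big\|\le C\varepsilon^ne^{Ct}.$$

The same bound holds for the corresponding propagators when $K$ is a step function of time.

Thus all bounded observables are correct to $O(\varepsilon)$ on bounded time intervals. The approximation remains valid up to times $c\log(1/\varepsilon)$. Tangential crossings and interference between repeated crossings are included.

Position-dependent couplings need a different hopping rule. Let $H(z)$ be a smooth Hermitian $N\times N$ matrix whose derivatives of order at least two are bounded. It can always be written as

$$H(z)=\sum_yh_y(z)E_y,\qquad E_y\ge0,\qquad\sum_yE_y=1,\tag{4}$$

with constant matrices $E_y$ and surfaces $h_y$. Indeed, take a real basis $(E'_y)$ of the Hermitian matrices with each $E_y'\ge0$. Its sum $\Sigma$ is invertible, and we expand $H$ in the basis $E_y=\Sigma^{-1/2}E'_y\Sigma^{-1/2}$.

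**Theorem 3 (every matrix Hamiltonian).** With paths on the grid $t_j=jt/m$, the strong limit

$$U^{\rm HK}_H(t)=\lim_{m\to\infty}\sum_\ell U^{[1]}_\ell(t)\otimes E_{y_m}\cdots E_{y_1}$$

exists and is independent of the decomposition (4). It satisfies

$$\big\|U^{\rm HK}_H(t)-e^{-it\hat H/\varepsilon}\big\|\le C\varepsilon e^{Ct}.$$

It is the usual Herman–Kluk propagator when $N=1$, and it equals $U^{[1]}_{\rm SH}(t)$ when $H=\operatorname{diag}(h_y)+K$.

For example, the conical intersection $H=h+q_1\sigma_z+q_2\sigma_x$ is represented by hopping among three smooth surfaces. With $\theta_y=2\pi y/3$ for $y=0,1,2$, take

$$h_y=h+2q_1\cos\theta_y+2q_2\sin\theta_y,\qquad E_y=\tfrac13(1+\cos\theta_y\,\sigma_z+\sin\theta_y\,\sigma_x).$$

For a molecule, each electron configuration $r\in\mathbb R^{3n_e}$ labels a surface $h_r=|p|^2/2+V(q,r)$. Let

$$\hat H_{\rm mol}=-\frac{\varepsilon^2}{2}\Delta_x+V(x,r)+K,\qquad K=-\frac12\Delta_r+\sum_{i<j}\frac1{|r_i-r_j|}.$$

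Assume that $V$ is real, smooth and bounded with all its derivatives, as it is for smoothly smeared nuclei. For $L\in\mathbb N$, partition $\mathbb R^{3n_e}$ into the cubes of side $1/L$ tiling $[-L,L)^{3n_e}$ and one exterior cell. Choose a point $y$ in each cell, and let $\Pi_y$ be multiplication by the indicator of that cell.

**Theorem 4 (molecules without a gap).** With $t_j=jt/m$ and $B=e^{-itK/(m\varepsilon)}$, the iterated strong limit

$$U^{\rm HK}_{\rm mol}(t)=\lim_{m\to\infty}\lim_{L\to\infty}\sum_\ell U^{[1]}_\ell(t)\otimes\Pi_{y_m}B\cdots\Pi_{y_1}B$$

exists, and $\|U^{\rm HK}_{\rm mol}(t)-e^{-it\hat H_{\rm mol}/\varepsilon}\|\le C\varepsilon e^{Ct}$.

Finally, return to (1), with surfaces satisfying (2). Take $\delta=\kappa\sqrt\varepsilon$ for a fixed $\kappa>0$, and $u_{\rm in}=g_{z_{\rm in}}\otimes e_0$. Suppose that the $h_0$-trajectory $z^0(s)$ from $z_{\rm in}$ reaches $(q_*,p_*)$ at a time $t_*\in(0,t)$, where

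$$V_0(q_*)=V_1(q_*),\qquad\beta:=p_*\cdot\nabla(V_1-V_0)(q_*)\ne0 .$$

Let $z^1(s)$, $s\ge t_*$, be the $h_1$-trajectory from that point. Suppose that neither trajectory meets $\{V_0=V_1\}$ at any other time up to $t$.

**Theorem 5 (Landau–Zener formula).** Put $P_{\rm LZ}=1-e^{-2\pi\kappa^2/|\beta|}$.

(a) $\displaystyle\lim_{\varepsilon\to0}\|\Pi_1U^{[1]}_{\rm SH}(t)u_{\rm in}\|^2=P_{\rm LZ}$.

(b) Let $u_R$ be the trajectory average when the coupling is switched on only for $|s-t_*|\le R\sqrt\varepsilon$. Then

$$\lim_{R\to\infty}\limsup_{\varepsilon\to0}\big|\,\|\Pi_1u_R\|^2-P_{\rm LZ}\big|=0.$$

The mean of $N_s$ independent trajectories approximates $u_R$ in $L^2$ with root mean square error at most $2^de^{Ct+2\kappa R}/\sqrt{N_s}$, uniformly in $\varepsilon$.

## 3. Amplitudes as matrix coefficients

Write $\operatorname{Op}$ for Weyl quantization with $\varepsilon=1$, in the operators $\xi$ and $D=-i\nabla_\xi$. Write

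$$h^{(k)}_z(\zeta)=\sum_{|\alpha|=k}\partial^\alpha h(z)\,\zeta^\alpha/\alpha!.$$

We use the following standard facts [17, Ch. 3]. Let $\mu_t$ be the unitary propagator of $i\dot\varphi=\operatorname{Op}(h^{(2)}_{z_t})\varphi$, where $h=h_{\ell(t)}$. It is the metaplectic operator obtained by lifting $M_t$ continuously from the identity. In particular it is strongly continuous in $(t,z)$ and in any parameters on which $M_t$ depends continuously.

In terms of the blocks of $M_t$, put $\mathsf Q=Q_q+iQ_p$ and $\mathsf P=P_q+iP_p$. Then $\mathsf Q$ is invertible, $\mathsf P\mathsf Q^{-1}$ is symmetric with positive definite imaginary part, and

$$\mu_tg=\pi^{-d/4}(\det\mathsf Q)^{-1/2}\exp\big(\tfrac i2\,\xi\cdot\mathsf P\mathsf Q^{-1}\xi\big).$$

It follows that $Z^*=\mathsf Q-i\mathsf P=(1-i\mathsf P\mathsf Q^{-1})\mathsf Q$ is invertible. Gaussian integration gives $\langle g,\mu_tg\rangle=\det(Z^*/2)^{-1/2}$, with the branch fixed by continuity. Hence, with $\bar\mu\varphi:=\overline{\mu\bar\varphi}$,

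$$1/a_t=\langle g,\bar\mu_tg\rangle.\tag{5}$$

A *path functional* is a rule that assigns a number $f_\ell(t,z)$ to each family of surfaces, path, time and initial point. Let $\mathcal A$ be the smallest complex algebra of path functionals that is closed under $f\mapsto\int_0^tf(s,z)\,ds$ and contains

$$1,\qquad 1/a_t,\qquad\text{the entries of }M_t,\qquad(\partial^\alpha h_{\ell(t)})(z_t)\quad(|\alpha|\ge2).$$

Each element of $\mathcal A$ is a finite expression in these generators.

**Lemma 6.** The algebra $\mathcal A$ contains $a$ and the entries of $M^{-1}$ and $Z^{-1}$. It is closed under differentiation in $z$.

*Proof.* Let $J$ be the standard symplectic matrix. The first claim follows from

$$M^{-1}=-JM^TJ,\qquad a=a^{-1}\det(Z/2),\qquad Z^{-1}=2^{-d}a^{-2}\operatorname{adj}Z.$$

Let $\partial$ be a first derivative in $z$. It obeys Leibniz's rule and commutes with time integration, so it suffices to differentiate the generators. The chain rule handles $(\partial^\alpha h_{\ell(t)})(z_t)$. Since $\dot M=AM$ with $A=J\nabla^2h_{\ell(t)}(z_t)$, we also have

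$$\partial M_t=M_t\int_0^tM_s^{-1}(\partial A_s)M_s\,ds,\qquad\partial(a^{-1})=-\tfrac12a^{-3}\,\partial\det(Z/2).\qquad\square$$

Let $\phi_y^t$ be the flow of $h_y$. A *cocycle* on a separable Hilbert space $\mathcal F$ is a family of bounded operators $\Gamma_y(t,z)$, strongly continuous in $(t,z)$, such that

$$\Gamma_y(0,z)=1,\qquad\Gamma_y(t+s,z)=\Gamma_y(t,\phi^s_yz)\,\Gamma_y(s,z).$$

For a path that spends successive times $\tau_j=t_j-t_{j-1}$ on the surfaces $y_j$, put

$$\Gamma_\ell(t,z)=\Gamma_{y_m}(\tau_m,z_{t_{m-1}})\cdots\Gamma_{y_1}(\tau_1,z).$$

**Lemma 7.** For each $f\in\mathcal A$ there is a constant $\lambda$, depending only on $f$, $d$ and the $c_\alpha$, with the following property. For every family of surfaces there are a cocycle on a space $\mathcal F$, a vector $v\in\mathcal F$ and continuous maps $\eta_y:\mathbb R^{2d}\to\mathcal F$ such that, for all paths,

$$f_\ell(t,z)=\langle\eta_{\ell(t)}(z_t),\Gamma_\ell(t,z)v\rangle,\qquad\|\Gamma_y(t,z)\|\le e^{\lambda t},\qquad\|v\|,\ \|\eta_y(z)\|\le\lambda.\tag{6}$$

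The bound on $\Gamma_y$ has no prefactor, so it can be multiplied over any number of time steps.

*Proof.* We first treat the generators.

- For $1$ and $(\partial^\alpha h_{\ell(t)})(z_t)$, take $\mathcal F=\mathbb C$, $\Gamma=1$ and $v=1$, with $\eta_y=1$ or $\eta_y=\partial^\alpha h_y$.
- For an entry of $M_t$, take $\mathcal F=\mathbb C^{2d}$ and $\Gamma_y(t,z)=\partial_z\phi_y^t(z)$. Gronwall's inequality and (2) give the bound.
- For $1/a_t$, take $\mathcal F=L^2(\mathbb R^d)$, the unitary cocycle $\bar\mu$, and $v=\eta_y=g$. Then (6) is (5).

Linear combinations are represented by direct sums, and products by tensor products.

If $f$ is represented by (6), represent its time integral on $\mathcal F\oplus\mathbb C$ by

$$\tilde\Gamma_y(t,z)(k,c)=\Big(\Gamma_y(t,z)k,\ c+\int_0^t\langle\eta_y(\phi_y^sz),\Gamma_y(s,z)k\rangle\,ds\Big),$$

with $\tilde v=(v,0)$ and $\tilde\eta_y=(0,1)$. This is a cocycle of norm at most $(1+\lambda t)e^{\lambda t}\le e^{2\lambda t}$. Induction on the expression for $f$ finishes the proof. $\square$

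In particular, the elements of $\mathcal A$ and all their $z$-derivatives are bounded in $z$, locally uniformly in $t$.

## 4. Summing over paths

For $u\in\mathcal S$ and an amplitude $\Phi(t,z)\in\mathcal S(\mathbb R^d_\xi)$, put

$$I_\ell[\Phi]u=(2\pi\varepsilon)^{-d}\int e^{iS_t/\varepsilon}\,W_{z_t}\Phi(t,z)\,\langle g_z,u\rangle\,dz .$$

Let $(\varphi_\nu)$ be the Hermite basis. For measurable maps $\rho_y:\mathbb R^{2d}\to\mathcal S$, define

$$[\rho]=\sum_\nu\sup_{y,z}|\langle\varphi_\nu,\rho_y(z)\rangle|.$$

Hermite coefficients of Schwartz functions decay rapidly. So $[\rho]$ is controlled by uniform bounds on finitely many Schwartz seminorms of $\rho_y(z)$.

**Proposition 8.** Let $f\in\mathcal A$, with $\lambda$ as in Lemma 7. For any weights as in Theorem 1,

$$\Big\|\sum_\ell I_\ell\big[f\,\rho_{\ell(t)}(z_t)\big]\otimes w(\ell)\Big\|\le\lambda^2e^{\lambda t}\,[\rho].$$

*Proof.* By Hermite expansion, we may assume $\rho_y(z)=\theta_y(z)\varphi$ with $|\theta_y|\le1$ and $\|\varphi\|=1$. By Plancherel's theorem,

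$$(\mathcal B_\varphi u)(z)=(2\pi\varepsilon)^{-d/2}\langle W_z\varphi,u\rangle$$

is an isometry from $L^2(\mathbb R^d)$ to $L^2(\mathbb R^{2d})$.

Take the representation (6). For $F\in L^2(\mathbb R^{2d};\mathcal F)$, define

$$(\mathcal G_y(\tau)F)(\phi_y^\tau z)=e^{iS^y_\tau(z)/\varepsilon}\,\Gamma_y(\tau,z)F(z),\tag{7}$$

where $S^y$ is the action on the surface $y$. The flow preserves volume and the action is real, so $\|\mathcal G_y(\tau)\|\le e^{\lambda\tau}$. The operators $\mathcal G_y(\tau)$ form a semigroup. It is strongly continuous, by dominated convergence for continuous compactly supported $F$ and by density.

Define also

$$\mathcal Vu=(\mathcal B_gu)\,v,\qquad(\mathcal D_yF)(z)=\theta_y(z)\langle\eta_y(z),F(z)\rangle.$$

Both operators have norm at most $\lambda$. The volume-preserving substitution $z'=z_t(z)$ gives

$$I_\ell\big[f\rho_{\ell(t)}(z_t)\big]=\mathcal B_\varphi^*\,\mathcal D_{y_m}\,\mathcal G_{y_m}(\tau_m)\cdots\mathcal G_{y_1}(\tau_1)\,\mathcal V.\tag{8}$$

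Put $\mathcal G(\tau)=\sum_y\mathcal G_y(\tau)\otimes\Pi_y$ and $\mathcal D=\sum_y\mathcal D_y\otimes\Pi_y$. These are block diagonal, so $\|\mathcal G(\tau)\|\le e^{\lambda\tau}$ and $\|\mathcal D\|\le\lambda$. Suppressing identity factors in tensor products, (8) yields

$$\sum_\ell I_\ell\big[f\rho_{\ell(t)}(z_t)\big]\otimes w(\ell)=\mathcal B^*_\varphi\,B_m\,\mathcal D\,\mathcal G(\tau_m)B_{m-1}\cdots B_1\mathcal G(\tau_1)B_0\,\mathcal V.\tag{9}$$

The right side has norm at most $\lambda^2e^{\lambda(\tau_1+\dots+\tau_m)}=\lambda^2e^{\lambda t}$. $\square$

## 5. The residual and the proof of Theorem 1

We now show that the residual of $U^{[n]}_\ell$ consists exactly of terms covered by Proposition 8.

All computations act on $u\in\mathcal S$. Then $\langle g_z,u\rangle$ decays rapidly in $z$, while the other factors and their derivatives grow at most polynomially. This justifies differentiating under the integral and integrating by parts. It also shows that $U^{[n]}_\ell(t)u$ is a $C^1$ curve in $\mathcal S$ between hops.

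**The moving frame.** Direct computation gives

$$dW_z=W_z\Big[-\frac i\varepsilon\,p\cdot dq+\frac i{\sqrt\varepsilon}(dp\cdot\xi-dq\cdot D)\Big],\qquad W_z^*\hat hW_z=\operatorname{Op}\big(h(z+\sqrt\varepsilon\,\cdot)\big).\tag{10}$$

By Taylor's formula with integral remainder and (2),

$$h(z+\sqrt\varepsilon\zeta)=\sum_{k=0}^{2n+1}\varepsilon^{k/2}h_z^{(k)}(\zeta)+\varepsilon^{n+1}h_z^{\rm rem}(\zeta),\qquad|\partial^\alpha_\zeta h^{\rm rem}_z|\le C_\alpha(1+|\zeta|)^{2n+2},$$

uniformly in $z$ and $\varepsilon$. Let $h=h_{\ell(t)}$. Hamilton's equations and the definition of $S_t$ cancel the terms $k=0,1$. Between hops we therefore have

$$(i\varepsilon\partial_t-\hat h)\,e^{iS_t/\varepsilon}W_{z_t}\Phi=e^{iS_t/\varepsilon}W_{z_t}\Big[i\varepsilon\partial_t-\sum_{k=2}^{2n+1}\varepsilon^{k/2}\operatorname{Op}(h^{(k)}_{z_t})-\varepsilon^{n+1}\operatorname{Op}(h^{\rm rem}_{z_t})\Big]\Phi.\tag{11}$$

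Put $\rho_y(z)=\operatorname{Op}((h_y)^{\rm rem}_z)g$. By the symbol bounds, these functions lie in a bounded subset of $\mathcal S$, so $[\rho]\le C$.

**Integration by parts.** Differentiating in $z$, we have

$$dS_t=P\cdot dQ-p\cdot dq,\qquad\mathsf d_j\langle g_z,u\rangle=\frac i\varepsilon p_j\langle g_z,u\rangle.$$

The first identity holds on each piece of the path and telescopes. Apply $\mathsf d_j$ to the integrand of $I_\ell[\Phi]u$ and use (10). The terms of order $1/\varepsilon$ cancel, and we obtain

$$I_\ell\big[\sqrt\varepsilon\,\mathsf d_j\Phi+i(\mathsf d_jP\cdot\xi-\mathsf d_jQ\cdot D)\Phi\big]=0 .$$

Let $X_{jk}=\mathsf d_jQ_k$ and $G=Z^{-1}X$. Take $\Phi=(Z^{-1})_{lj}f\,\xi^\alpha g$ with $f\in\mathcal A$, use $Dg=i\xi g$, and sum over $j$. This gives

$$I_\ell[f\,\xi_l\xi^\alpha g]=\sum_kI_\ell\big[G_{lk}f\,(\partial_{\xi_k}\xi^\alpha)g\big]-\sqrt\varepsilon\sum_jI_\ell\big[\mathsf d_j\big((Z^{-1})_{lj}f\big)\,\xi^\alpha g\big].\tag{12}$$

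By Lemma 6, the new coefficients lie in $\mathcal A$. Each term on the right lowers the degree in $\xi$ by two, or lowers it by one and gains a factor $\sqrt\varepsilon$.

The function $\operatorname{Op}(h^{(k)}_{z_t})g$ is $g$ times a polynomial of degree at most $k$ and of the same parity as $k$. For $k\ge2$ its coefficients lie in $\mathcal A$. Repeated use of (12) therefore removes the polynomial and, together with the factor $\varepsilon^{k/2}$, leaves only integer powers of $\varepsilon$. We obtain linear maps $T_j:\mathcal A\to\mathcal A$, independent of $\varepsilon$, such that

$$\sum_{k=2}^{2n+1}\varepsilon^{k/2}I_\ell\big[f\operatorname{Op}(h^{(k)}_{z_t})g\big]=\sum_{j=1}^{2n+1}\varepsilon^jI_\ell[(T_jf)g].\tag{13}$$

**The transport equations.** Only $k=2$ contributes to $T_1$. In terms of the Hessian blocks of $h$ at $z_t$, set

$$\Omega=h_{qq}-h_{pp}+i(h_{qp}+h_{pq}),\qquad\Upsilon=h_{pp}-ih_{pq}.$$

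Then $\operatorname{Op}(h^{(2)}_{z_t})g=\frac12(\xi\cdot\Omega\xi+\operatorname{tr}\Upsilon)g$. The linearized Hamilton equations, with $\mathsf d_jP_k=-i(Z-X)_{jk}$, give $i\dot Z=X\Omega+Z\Upsilon$. Applying (12) to $\sum_{l,k}\Omega_{lk}\xi_l\xi_k$, we find

$$T_1f=\tfrac12\operatorname{tr}(G\Omega+\Upsilon)f=\tfrac i2\operatorname{tr}(Z^{-1}\dot Z)f=i\,\frac{\dot a}{a}\,f .$$

Define recursively

$$b_0=1,\qquad b_k=-i\int_0^ta^{-1}\sum_{j=2}^{k+1}T_j(a\,b_{k+1-j})\,ds\quad(1\le k<n).\tag{14}$$

These functionals belong to $\mathcal A$ and are continuous in $t$. Insert $\Phi=\sum_{k<n}\varepsilon^kab_k\,g$ in (11) and use (13). By (14), the coefficients of $\varepsilon,\dots,\varepsilon^n$ vanish. The residual $\mathcal R_\ell(t)=(i\varepsilon\partial_t-\hat h_{\ell(t)})U^{[n]}_\ell(t)$ is therefore

$$\mathcal R_\ell(t)=-\sum_{\substack{0\le k<n,\ 2\le j\le2n+1\\ j+k\ge n+1}}\varepsilon^{j+k}I_\ell\big[T_j(ab_k)g\big]-\sum_{k=0}^{n-1}\varepsilon^{n+1+k}I_\ell\big[ab_k\,\rho_{\ell(t)}(z_t)\big].\tag{15}$$

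**Proof of Theorem 1.** We have $U_\ell^{[n]}(0)=\mathcal B_g^*\mathcal B_g=1$, and $U^{[n]}_\ell(t)u$ is continuous across hops. Duhamel's formula gives

$$U^{[n]}_\ell(t)-U_\ell(t)=\frac1{i\varepsilon}\int_0^tU_\ell(t,s)\,\mathcal R_\ell(s)\,ds .$$

We sum over paths before taking norms. Let $\mathcal U(\tau)=\sum_ye^{-i\tau\hat h_y/\varepsilon}\otimes\Pi_y$, which is unitary. For $t_{j-1}<s<t_j$, orthogonality of the projections gives

$$\sum_\ell U_\ell(t,s)\mathcal R_\ell(s)\otimes w(\ell)=\Big[B_m\mathcal U(\tau_m)\cdots B_j\,\mathcal U(t_j-s)\Big]\sum_{y_1,\dots,y_j}\mathcal R_\ell(s)\otimes\Pi_{y_j}B_{j-1}\cdots\Pi_{y_1}B_0 .$$

The bracket is a contraction. By (15) and Proposition 8, applied on $[0,s]$, the last sum has norm at most $C\varepsilon^{n+1}e^{Cs}$. Dividing by $\varepsilon$ and integrating in $s$ proves the theorem. $\square$

## 6. Proofs of Theorems 2–4

We use two standard theorems.

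*Chernoff's product formula* [18, §III.5]. Let $T(\tau)$ be operators with $T(0)=1$ and $\|T(\tau)\|\le e^{\lambda\tau}$. Suppose that $T'(0)F=\mathcal LF$ on a core of the generator $\mathcal L$ of a strongly continuous semigroup. Then $T(t/m)^m\to e^{t\mathcal L}$ strongly.

*Nelson's commutator theorem* [19, Thm. X.37]. Let $\mathcal N\ge1$ be self-adjoint, and let $A$ be symmetric on a core of $\mathcal N$. Suppose that on this core

$$\|AF\|\le c\|\mathcal NF\|,\qquad|\operatorname{Im}\langle AF,\mathcal NF\rangle|\le c\langle F,\mathcal NF\rangle.$$

Then $A$ is essentially self-adjoint there.

In this section $\varepsilon$ is fixed. Constants $c$ may depend on all the data, since they are used only to show that limits exist. Operator norm bounds are preserved by strong limits.

### Proof of Theorem 2

Represent the amplitude $\sum_{k<n}\varepsilon^kab_k$ by Lemma 7. Use the operators of Section 4 with $\theta_y=1$ and $\varphi=g$, and let $\mathcal L$ be the generator of $\mathcal G$. By (8), the series (3) is the Dyson expansion for a bounded perturbation of $\mathcal L$:

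$$U^{[n]}_{\rm SH}(t)=\mathcal B_g^*\mathcal D\,e^{t(\mathcal L-iK/\varepsilon)}\,\mathcal V.$$

Put $B=e^{-itK/(m\varepsilon)}$. The product formula gives the strong limits

$$U^{[n]}_{\rm SH}(t)=\lim_m\mathcal B_g^*\mathcal D\,\big(\mathcal G(t/m)B\big)^m\mathcal V,\qquad e^{-it\hat H/\varepsilon}=\lim_m\big(\mathcal U(t/m)B\big)^m.$$

By (9), the difference of the $m$-th terms is the sum in Theorem 1 with $B_0=\dots=B_{m-1}=B$ and $B_m=1$. This proves the bound. When $K$ is a step function, apply the product formula on each interval where it is constant. $\square$

### Proof of Theorem 3

**The estimate.** Define the isometry $\iota:\mathbb C^N\to\mathcal E=\bigoplus_y\mathbb C^N$ by $\iota e=(E_y^{1/2}e)_y$. This is Naimark's dilation: $\iota^*\Pi_y\iota=E_y$. With all $B_j=\iota\iota^*$, we have $\iota^*w(\ell)\iota=E_{y_m}\cdots E_{y_1}$. Theorem 1 gives, for every $m$,

$$\Big\|\sum_\ell U^{[1]}_\ell(t)\otimes E_{y_m}\cdots E_{y_1}-\big(\iota^*\mathcal U(t/m)\iota\big)^m\Big\|\le C\varepsilon e^{Ct}.$$

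The contractions $\iota^*\mathcal U(\tau)\iota$ have derivative $-i\hat H/\varepsilon$ at $\tau=0$ on $\mathcal S$, which is a core for the subquadratic operator $\hat H$. So the subtracted term converges strongly to $e^{-it\hat H/\varepsilon}$. It remains to study the limit of the first term.

**An explicit representation of $a_t$.** Let $v_j=(e_j,-ie_j)/\sqrt2\in\mathbb C^{2d}$. Then $\langle v_k,M_tv_j\rangle=Z_{jk}/2$. Since $a_t=\det(Z/2)/a_t$, formula (5) gives

$$a_t=\big\langle\omega,\ (\textstyle\bigwedge^dM_t\otimes\bar\mu_t)\,\omega\big\rangle,\qquad\omega=(v_1\wedge\dots\wedge v_d)\otimes g.\tag{16}$$

For a surface $h$, let $\mathcal G_h$ be the semigroup (7) of this cocycle. It acts on $L^2(\mathbb R^{2d}_z\times\mathbb R^d_\xi;\bigwedge^d\mathbb C^{2d})$. Let $\mathcal C$ be the space of Schwartz functions with compact support in $z$. Differentiating (7) shows that the generator acts on $\mathcal C$ by

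$$\mathcal L_h=-(J\nabla h)\cdot\nabla_z+\frac i\varepsilon(p\cdot\nabla_ph-h)+i\,\overline{\operatorname{Op}(h_z^{(2)})}+\mathsf m_h(z).$$

Here $\mathsf m_h(z)$ is the bounded matrix by which $J\nabla^2h(z)$ acts as a derivation on $\bigwedge^d\mathbb C^{2d}$.

The map $h\mapsto\mathcal L_h$ is real-linear. Hence $\mathcal L_H=\sum_y\mathcal L_{h_y}\otimes E_y$, defined on $\mathcal C\otimes\mathbb C^N$, depends only on $H$.

**The closure of $\mathcal L_H$ is a generator.** Write $\mathcal L_H=-iA+\sum_y\mathsf m_{h_y}\otimes E_y$. The last term is bounded. The operator $A$ is symmetric, because Hamiltonian vector fields are divergence-free.

Let $O$ range over the operators $z_j$, $-i\partial_{z_j}$ and $|\xi|^2-\Delta_\xi$, and put $\mathcal N=\sum_OO^2\ge1$. The space $\mathcal C\otimes\mathbb C^N$ is a core for $\mathcal N$. By (2), the three terms of $A$ have the following properties.

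- The transport coefficients grow at most linearly and have bounded gradients.
- The multiplier grows at most quadratically, and its gradient grows at most linearly.
- The term quadratic in $(\xi,D)$ has bounded coefficients with bounded $z$-gradients. Its commutator with $|\xi|^2-\Delta_\xi$ is again quadratic with bounded coefficients.

The standard harmonic oscillator estimates give $\|AF\|\le c\|\mathcal NF\|$ and $\|[O,A]F\|\le c\|\mathcal N^{1/2}F\|$ for each $O$. Moreover,

$$\operatorname{Im}\langle AF,O^2F\rangle=\operatorname{Im}\langle[O,A]F,OF\rangle.\tag{17}$$

Nelson's theorem now shows that $A$ is essentially self-adjoint. By bounded perturbation, the closure of $\mathcal L_H$ is a generator.

**The limit.** Put $T(\tau)=\sum_y\mathcal G_{h_y}(\tau)\otimes E_y=\iota^*\mathcal G(\tau)\iota$. It has norm at most $e^{\lambda\tau}$ and derivative $\mathcal L_H$ on $\mathcal C\otimes\mathbb C^N$. By (8) and (16), the path sum equals $\mathcal V^*T(t/m)^m\mathcal V$, where $\mathcal Vu=(\mathcal B_gu)\omega$. It therefore converges strongly to

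$$U_H^{\rm HK}(t)=\mathcal V^*e^{t\mathcal L_H}\mathcal V,$$

which depends only on $H$.

For $N=1$, the one-term decomposition gives the usual propagator. For the constant surface $h=1$ we have $\mathcal L_h=-i/\varepsilon$, so adding a constant matrix $K$ to $H$ adds $-iK/\varepsilon$ to $\mathcal L_H$. The identity with $U^{[1]}_{\rm SH}$ follows from the Dyson expansion in the proof of Theorem 2. $\square$

### Proof of Theorem 4

Use the cocycle in (16). The finite path sum equals $\mathcal V^*(\mathcal G^L(t/m)B)^m\mathcal V$. Here $\mathcal G^L(\tau)$ acts at the electron configuration $r$ as $\mathcal G_{h_{y(r)}}(\tau)$, where $y(r)$ is the chosen point in the cell of $r$. By Theorem 1, this sum is within $C\varepsilon e^{Ct}$ of $(\mathcal U^L(t/m)B)^m$, where $\mathcal U^L(\tau)$ acts at $r$ as $e^{-i\tau\hat h_{y(r)}/\varepsilon}$.

As $L\to\infty$, we have $y(r)\to r$. Both $\mathcal G_{h_r}(\tau)$ and $e^{-i\tau\hat h_r/\varepsilon}$ are strongly continuous and uniformly bounded in $r$. By dominated convergence, $\mathcal G^L$ and $\mathcal U^L$ converge strongly to the semigroups $\mathcal G^\infty$ and $\mathcal U^\infty$ obtained by replacing $y(r)$ with $r$.

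Trotter's formula gives $(\mathcal U^\infty(t/m)B)^m\to e^{-it\hat H_{\rm mol}/\varepsilon}$. For $(\mathcal G^\infty(t/m)B)^m$, write $\mathcal L_{h_r}=-iA+\mathsf m_{h_r}$ as before. By Chernoff's formula, it suffices to show that $A+K/\varepsilon$ is essentially self-adjoint on Schwartz functions of $(z,\xi,r)$ with compact support in $z$.

These functions form a core for $\mathcal N+K$, a sum of commuting nonnegative operators. We apply Nelson's theorem with this comparison operator. The norm bound follows from the previous proof. In the commutator bound, the only new term is $\operatorname{Im}\langle AF,KF\rangle$.

The Coulomb part of $K$ contributes zero, because $A$ is symmetric for each fixed $r$. For the Laplacian, use (17) with $O=-i\partial_{r_k}$. All derivatives of $V$ are bounded, so $\|[O,A]F\|\le c\|\mathcal N^{1/2}F\|$. Also $\|OF\|^2\le2\langle F,KF\rangle$. Thus the new term is bounded by $c\langle F,(\mathcal N+K)F\rangle$, as required. $\square$

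## 7. Proof of Theorem 5

By Theorem 2, it suffices to prove both limits for the corresponding exact Schrödinger solutions. We give a short matching argument in the manner of Hagedorn–Joye [10]. By unitarity, the error of an approximate solution grows by at most $\varepsilon^{-1}$ times the time integral of the norm of its residual.

Along $z^y(s)=(q^y(s),p^y(s))$, with action $S^y$, put

$$\Delta_y(s)=(V_{1-y}-V_y)(q^y(s)),\qquad\gamma_y(s)=\nabla(V_{1-y}-V_y)(q^y(s)).$$

With $\sigma=|s-t_*|$, the hypotheses give $|\Delta_y|\ge c\sigma$. Write

$$u=e^{iS^y/\varepsilon}W_{z^y}(\varphi\,e_y+\psi\,e_{1-y}).$$

By (11), the Schrödinger equation becomes

$$\begin{aligned}i\varepsilon\dot\varphi&=\varepsilon\operatorname{Op}\big((h_y)^{(2)}_{z^y}\big)\varphi+\delta\psi+O(\varepsilon^{3/2})\varphi,\\ i\varepsilon\dot\psi&=(\Delta_y+\sqrt\varepsilon\,\gamma_y\cdot\xi)\psi+\delta\varphi+O(\varepsilon)\psi.\end{aligned}\tag{18}$$

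The $O$-terms are operators of the indicated size from $\mathcal S$ to $L^2$.

**Outside the window: $\sigma\ge R\sqrt\varepsilon$, with $R\ge1$.** Let $\varphi^\circ$ solve $i\dot\varphi^\circ=\operatorname{Op}((h_y)^{(2)}_{z^y})\varphi^\circ$, with a fixed Schwartz value at $t_*$. Let $\dot\vartheta=\kappa^2/\Delta_y$, and set

$$\varphi=e^{i\vartheta}\varphi^\circ,\qquad\psi=-\frac\delta{\Delta_y}\Big(1-\frac{\sqrt\varepsilon\,\gamma_y\cdot\xi}{\Delta_y}\Big)\varphi .$$

In the first equation of (18), the phase $\vartheta$ cancels the leading part of $\delta\psi$. In the second,

$$(\Delta_y+\sqrt\varepsilon\,\gamma_y\cdot\xi)\psi+\delta\varphi=\frac{\delta\varepsilon(\gamma_y\cdot\xi)^2}{\Delta_y^2}\varphi,\qquad\dot\psi=O(\sqrt\varepsilon/\sigma^2).$$

Both residuals are $O(\varepsilon^{3/2}/\sigma^2)$, so the accumulated error is $O(1/R)$. Also $\|\psi\|=O(1/R)$. Hence, on either side of the window, the exact evolution follows the packet $W_{z^y}\varphi^\circ e_y$ up to a scalar phase and an error $O(1/R)$.

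In particular, the solution enters the window on surface $0$ with profile $\varphi_*=\mu_{t_*}g$, up to a phase and an error $O(1/R)+O_R(\sqrt\varepsilon)$.

**Inside the window: $s=t_*+\sqrt\varepsilon\tau$, with $|\tau|\le R$.** Use the frame $y=0$, and put $\gamma=\gamma_0(t_*)$. Let $\chi$ solve

$$i\chi'(\tau)=\begin{pmatrix}0&\kappa\\ \kappa&\beta\tau\end{pmatrix}\chi(\tau).$$

Then $(\varphi,\psi)=\chi(\tau+\gamma\cdot\xi/\beta)\,\varphi_*(\xi)$ is Schwartz and solves (18) with residual $O_R(\varepsilon)$. The error accumulated in the window is $O_R(\sqrt\varepsilon)$.

Put $\nu=\kappa^2/\beta$. By Zener's solution [20], we can choose $\chi$ so that

$$\chi(\tau)=(|\tau|^{i\nu},0)+o(1)\quad(\tau\to-\infty),$$

$$\chi(\tau)=\big(A_0\tau^{i\nu},\ A_1\tau^{-i\nu}e^{-i\beta\tau^2/2}\big)+o(1)\quad(\tau\to+\infty),$$

where $|A_1|^2=1-|A_0|^2=P_{\rm LZ}$.

**Matching.** By dominated convergence, the following statements hold in $L^2$ as $R\to\infty$, up to a scalar phase in each component. At $\tau=-R$ the inner profile is $(\varphi_*,0)+o(1)$. At $\tau=R$ it is

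$$\big(A_0\varphi_*,\ A_1e^{-iR\gamma\cdot\xi}\tilde\varphi_*\big)+o(1),\qquad\tilde\varphi_*=e^{-i(\gamma\cdot\xi)^2/(2\beta)}\varphi_*.$$

At the exit time, $z^1-z^0=(0,-R\sqrt\varepsilon\,\gamma)+O_R(\varepsilon)$. Therefore $W_{z^0}(e^{-iR\gamma\cdot\xi}\tilde\varphi_*)$ equals $W_{z^1}\tilde\varphi_*$ up to a phase and an error $O_R(\sqrt\varepsilon)$.

The outer construction now applies to the two outgoing packets. Their profiles $A_0\varphi_*$ and $A_1\tilde\varphi_*$ do not depend on $R$ or $\varepsilon$. Consequently

$$\limsup_{\varepsilon\to0}\big|\,\|\Pi_1u(t)\|-|A_1|\,\big|\le o(1)\qquad(R\to\infty).$$

This proves (a). The limit in (b) follows from the same argument with zero coupling outside the window.

**Sampling.** We have $|\langle g_z,g_{z_{\rm in}}\rangle|=e^{-|z-z_{\rm in}|^2/(4\varepsilon)}$, whose integral against $(2\pi\varepsilon)^{-d}dz$ is $2^d$. Draw $z$ from the corresponding Gaussian law. Draw the hops from a Poisson process of rate $\delta/\varepsilon$ in the window, which has total intensity $2\kappa R$.

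By (3), the resulting unbiased estimator of $u_R$ has norm $2^d|a_t|e^{2\kappa R}$. By (16), $|a_t|\le e^{Ct}$. Independence gives the stated error bound. $\square$

## 8. Scope of the results

Theorem 2 shows that large $\delta/\varepsilon$ causes no loss of accuracy in the mean of the diabatic algorithm. The variance is a separate problem. Direct sampling of (3) still carries the weight $e^{\delta t/\varepsilon}$, and we have removed this growth only in the situation of Theorem 5(b).

In the generality of Theorem 3, no estimator made of single Gaussians can have variance bounded uniformly in $\varepsilon$. Take $d=2$, $H=p_1\sigma_x+p_2\sigma_z$, $u(0)=g_0\otimes e_0$ and a fixed $t>0$. Then $u(t)=W_0\varphi(t/\sqrt\varepsilon)$, where $\varphi$ solves the planar wave equation with Schwartz data. The dispersive bound $\|\varphi(T)\|_\infty\le cT^{-1/2}$ gives

$$\sup_z|\langle g_z,u(t)\rangle|\le c\,\varepsilon^{1/4}.$$

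Let $\Xi=g_z\otimes e$, with $z$ and $e\in\mathbb C^2$ random, and suppose that $\|\mathbb E\,\Xi-u(t)\|\le\frac12$. Then

$$\tfrac12\le|\langle u(t),\mathbb E\,\Xi\rangle|\le c\,\varepsilon^{1/4}\,\mathbb E\|\Xi\|.$$

So the total weight must grow at least like $\varepsilon^{-1/4}$. In particular, a formula with finitely many classical branches and bounded amplitudes cannot replace the path sum of Theorem 3.

We make no claim about point nuclei, or about Tully's fewest-switches rule, which is a different algorithm.
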